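\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathsf{SO}}
\renewcommand{\O}{\mathsf O}
\newcommand{\U}{\mathsf U}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\K}{\mathcal K}
\newcommand{\Cone}{\mathfrak C}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

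\title[Sharp curvature bounds from Weitzenb\"ock formulae]{Sharp sectional curvature bounds from Weitzenb\"ock formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all families of irreducible representations of $\SO(n)$ whose Weitzenb\"ock curvature terms characterize sectional curvature bounds: they are the infinite families of spaces of traceless symmetric tensors. We also find the optimal bound on sectional curvature implied by semidefiniteness in a single degree $p\geq2$. Answering a question of Bettiol and Mendes, we show that semidefiniteness in degree $p+1$ implies semidefiniteness in degree $p$ in dimension $3$, but in no higher dimension, and we prove sharp substitutes that hold in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A bound on sectional curvature is an inequality on the Grassmannian of $2$-planes, and deciding whether a given curvature operator satisfies it is a nonlinear problem. The hypotheses used in the Bochner technique are of a simpler kind, as they only concern eigenvalues of symmetric matrices that depend linearly on the curvature. The purpose of this paper is to determine which of these matrices detect sectional curvature bounds, how much each one detects, and how they are related to each other.

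Let $n\geq3$, and let $\rho$ be an orthogonal representation of $\SO(n)$. On the associated vector bundle over an oriented Riemannian $n$-manifold, Weitzenb\"ock formulae take the form $\Delta=\nabla^*\nabla+t\,\K(R,\rho)$, where $t\in\R$ and
\begin{equation}\label{eq:K}
\K(R,\rho)=-\sum_{a,b}R_{ab}\,\dd\rho(X_a)\,\dd\rho(X_b).
\end{equation}
Here $\{X_a\}$ is an orthonormal basis of $\so(n)\cong\wedge^2\R^n$, and $R=\sum_{a,b}R_{ab}\,X_a\otimes X_b$ is the curvature operator. Hitchin~\cite{Hitchin} showed that $R\succeq0$ if and only if $\K(R,\rho)\succeq0$ for every $\rho$. For the representations on traceless symmetric $p$-tensors, we abbreviate
\[
\K_p(R):=\K(R,\Sym^p_0\R^n).
\]
It is known that $\sec_R\geq0$ implies $\K_p(R)\succeq0$ for all $p$, see \cite{HMS} and also \cite{DS}. Bettiol and Mendes~\cite[Thm.~A]{BM} proved the converse: if $\K_p(R)\succeq0$ for \emph{all} $p\geq2$, then $\sec_R\geq0$. Our first result is the optimal form of this characterization.

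\begin{mainthm}\label{thm:families}
Let $\mathcal F$ be a set of isomorphism classes of irreducible orthogonal representations of $\SO(n)$, $n\geq3$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item An algebraic curvature operator $R$ has $\sec_R\geq0$ if and only if $\K(R,\rho)\succeq0$ for all $\rho\in\mathcal F$;
\item $\mathcal F=\{\Sym^p_0\R^n:p\in S\}$ for some infinite set $S$ of nonnegative integers.
\end{enumerate}
\end{mainthm}

Thus any sequence of degrees suffices, however sparse, and no other irreducible representation can be used. Replacing $R$ with $R-k\id$ or $k\id-R$ gives the corresponding statements for $\sec_R\geq k$ and $\sec_R\leq k$; the same applies to all results below. That finite families fail if $n\geq4$ also follows from the work of Bettiol, Kummer, and Mendes~\cite[Thm.~A]{BKM}.

The proof in \cite{BM} relies on density of polynomials, so it uses all degrees at once and gives no estimate. We instead extract from each degree the best possible bound.

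\begin{mainthm}\label{thm:sharp}
Let $n\geq3$ and $p\geq2$. If an algebraic curvature operator $R$ on $\R^n$ satisfies $\K_p(R)\succeq0$, then $\Ric_R\succeq0$ and
\begin{equation}\label{eq:sharp}
\sec_R\geq-\delta_{n,p}\,\scal_R,\qquad\text{where}\quad\delta_{n,p}=\frac{p+n-4}{2(p-1)(2p+n-4)}.
\end{equation}
The constant $\delta_{n,p}$ is optimal for all $n$ and $p$, even if $\K_q(R)\succeq0$ for all $q\leq p$.
\end{mainthm}

Note that $\delta_{n,p}<\frac{1}{2(p-1)}$ in every dimension. Consequently, a single eigenvalue locates the minimum of the sectional curvature, with an explicit error.

\begin{maincor}\label{cor:limit}
Let $\kappa_p(R)$ be the smallest eigenvalue of $\K_p(R)$ divided by $p(p+n-2)$. For all $p\geq2$,
\[
0\leq\kappa_p(R)-\min\sec_R\leq\delta_{n,p}\big(\scal_R-n(n-1)\,\kappa_p(R)\big).
\]
In particular, $\min\sec_R=\lim_{p\to\infty}\kappa_p(R)$.
\end{maincor}

Consider the convex cones of algebraic curvature operators on $\R^n$ given by
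\[
\Cone_p(n):=\{R:\K_p(R)\succeq0\},\qquad p\geq1.
\]
The intersections $\Cone_1(n)\cap\dots\cap\Cone_p(n)$ are the outer approximations of the cone $\{\sec_R\geq0\}$ studied in \cite[Thm.~B]{BKM}, and Theorem~\ref{thm:sharp} gives their exact rate of convergence. It also produces inner approximations by spectrahedra, see Remark~\ref{rem:inner}. Estimates in the opposite direction, which deduce $\K(R,\rho)\succeq0$ from inequalities on the eigenvalues of $R$, can be found in \cite{PW,BG,Wink}.

Since $\K_1(R)=\Ric_R$, the cone $\Cone_1(n)$ corresponds to nonnegative Ricci curvature. Berger observed that $\Cone_2(n)\subset\Cone_1(n)$, and Bettiol and Mendes~\cite[Rem.~3.2]{BM} asked whether $\Cone_{p+1}(n)$ and $\Cone_p(n)$ are similarly related for $p\geq2$. We answer this question for all $n$ and $p$, and find the degree up to which one must go in order to recover degree $p$.

\begin{mainthm}\label{thm:nesting}
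The cones $\Cone_p(n)$ satisfy the following:
\begin{enumerate}[\rm (i)]
\item If $n=3$, then $\Cone_{p+1}(3)\subset\Cone_p(3)$ for all $p\geq1$;
\item If $n\geq4$ and $p\geq2$, there exists $R\notin\Cone_p(n)$ such that $\K_q(R)\succ0$ for all $1\leq q<2p$ with $q\neq p$. In particular, $\Cone_{p+1}(n)\not\subset\Cone_p(n)$;
\item If $n\geq3$, $p\geq1$, and $R\in\Cone_q(n)$ for all even $q$ with $p<q\leq2p$, then $R\in\Cone_j(n)$ for all $1\leq j\leq p$.
\end{enumerate}
\end{mainthm}

Berger's observation is the case $p=1$ of (iii), and (ii) shows that the upper limit $2p$ cannot be lowered. Our last result concerns implications between two individual degrees, which turn out to depend on their arithmetic.

\begin{mainthm}\label{thm:divisibility}
Let $p,q\geq1$.
\begin{enumerate}[\rm (i)]
\item If $q$ is even, then $\Cone_q(n)\subset\Cone_2(n)$ for all $n\geq3$. If $q$ is odd, this inclusion fails for all $n\geq4$;
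\item If $p$ does not divide $q$, then $\Cone_q(n)\not\subset\Cone_p(n)$ for infinitely many $n$;
\item If $p\geq3$ is odd, then $\Cone_{2p}(n)\not\subset\Cone_p(n)$ for all even $n\geq2p+4$.
\end{enumerate}
\end{mainthm}

Hence, for $\Cone_q(n)\subset\Cone_p(n)$ to hold in all dimensions it is necessary that $p$ divide $q$. This is sufficient if $p=1$, by Theorem~\ref{thm:sharp}, and if $p=2$, but not in general. We do not settle the remaining pairs, in which $p\geq3$ and $q$ is a proper multiple of $p$ not covered by (iii).

Section~\ref{sec:prelim} recalls how the curvature terms $\K_p(R)$ act on spherical harmonics. Theorem~\ref{thm:sharp} and Corollary~\ref{cor:limit} are proved in Section~\ref{sec:sharp}, and Theorem~\ref{thm:families} in Section~\ref{sec:reps}. The inclusions in Theorems~\ref{thm:nesting} and~\ref{thm:divisibility} are established in Section~\ref{sec:inclusions}, and the counterexamples are constructed in Section~\ref{sec:examples}.

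\subsection*{Conventions}
We assume $n\geq3$ throughout. The orthonormal basis $e_i\wedge e_j$, $i<j$, of $\wedge^2\R^n$ is identified with the standard basis $E_{ij}$ of $\so(n)$. An \emph{algebraic curvature operator} is an element $R\in\Sym^2(\wedge^2\R^n)$ that satisfies the first Bianchi identity, that is, which is orthogonal to $\wedge^4\R^n$. We set $\sec_R(x\wedge y)=\langle R(x\wedge y),x\wedge y\rangle$ for orthonormal $x,y$, so that $\sec_{\id}\equiv1$ and $\scal_R=2\operatorname{tr}R$. We write $A\succeq0$ if $A$ is positive-semidefinite, and $A\succ0$ if it is positive-definite.

The space $\Sym^p_0\R^n$ is that of harmonic homogeneous polynomials of degree $p$, with the $L^2$ inner product of the unit sphere $S^{n-1}$. Integrals over spheres are taken with respect to the invariant probability measure. We complexify representations whenever convenient, which does not affect eigenvalues of symmetric operators. Standard facts on spherical harmonics and representation theory can be found in \cite{SW,GW}.

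\section{Curvature terms on spherical harmonics}\label{sec:prelim}

In this section, we collect the known properties of $\K_p(R)$ that are needed later. Note first that \eqref{eq:K} makes sense for every $R\in\Sym^2(\wedge^2\R^n)$, and that $R\mapsto\K_p(R)$ is linear and $\O(n)$-equivariant.

\subsection{Harmonic components}
Let $r^2=\sum_i x_i^2$. A homogeneous polynomial $f$ of degree $d$ can be written uniquely as $f=f_d+r^2f_{d-2}+r^4f_{d-4}+\cdots$, with $f_j\in\Sym^j_0\R^n$, and $f_d=0$ if and only if $r^2$ divides $f$. Since $n\geq3$, the polynomial $r^2$ is irreducible over $\C$. Therefore:
\begin{equation}\label{eq:top}
\text{if $f$ is a product of nonzero homogeneous harmonic polynomials, then } f_d\neq0.
\end{equation}

\subsection{The integral formula}
Each $X\in\so(n)$ acts on functions on $S^{n-1}$ as a skew-adjoint derivation, namely
\[
(Xf)(x)=\langle x\wedge\nabla f(x),X\rangle,\qquad E_{ij}f=x_i\partial_jf-x_j\partial_if.
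\]
Define $L_R=-\sum_{a,b}R_{ab}X_aX_b$. Integration by parts gives, cf.~\cite[Prop.~3.1]{BM},
\begin{equation}\label{eq:Q}
Q_R(f,h):=\int_{S^{n-1}}(L_Rf)\,h=\int_{S^{n-1}}\big\langle R(x\wedge\nabla f),\,x\wedge\nabla h\big\rangle.
\end{equation}
We write $Q_R(f)=Q_R(f,f)$. The operator $L_R$ preserves the mutually orthogonal spaces $\Sym^p_0\R^n$, on which it restricts to $\K_p(R)$. As $L_{\id}$ is the Laplacian of $S^{n-1}$,
\begin{equation}\label{eq:KId}
\K_p(\id)=p(p+n-2)\id.
\end{equation}

Since $x\wedge\nabla f$ is decomposable, \eqref{eq:Q} has two immediate consequences. First,
\begin{equation}\label{eq:easy}
\sec_R\geq0\quad\Longrightarrow\quad\K_p(R)\succeq0\ \text{ for all }p.
\end{equation}
Second, $\K_p(R)$ does not depend on the component of $R$ in $\wedge^4\R^n$. Hence, in constructing examples that only involve the terms $\K_p(R)$, we may use any $R\in\Sym^2(\wedge^2\R^n)$ and discard this component at the end.

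\subsection{Casimir operators}\label{subsec:casimir}
Let $V\subset\R^n$ be a subspace of dimension $m$, write $x=x_V+x_{V^\perp}$, and let $P_V$ be the orthogonal projection of $\wedge^2\R^n$ onto $\wedge^2V$. If $h$ is a harmonic homogeneous polynomial of degree $\ell$ on $V$, then all polynomials of the form $|x_V|^{2a}\,h(x_V)\,f(x_{V^\perp})$ are eigenvectors of $L_{P_V}$, with eigenvalue
\begin{equation}\label{eq:PV}
\ell(\ell+m-2).
\end{equation}
These eigenvectors span the space of polynomials on $\R^n$.

More generally, to an orthogonal action of $\SO(N)$ on $\R^n$, $N\geq3$, with linearization $\iota\colon\so(N)\to\so(n)$, we associate the operator $\sum_{i<j}\iota(E_{ij})\otimes\iota(E_{ij})\in\Sym^2(\wedge^2\R^n)$. The corresponding operator $L$ is the Casimir operator of the action. On an irreducible component with highest weight $\lambda$, it has the eigenvalue $\sum_i\lambda_i(\lambda_i+N-2i)$. If this component occurs in $(\R^N)^{\otimes d}$, then $\sum_i|\lambda_i|\leq d$, and so the eigenvalue is at most
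\begin{equation}\label{eq:casbound}
d(d+N-2).
\end{equation}

\section{Sharp estimates for sectional curvature}\label{sec:sharp}

The aim of this section is to prove Theorem~\ref{thm:sharp} and Corollary~\ref{cor:limit}. We average over the stabilizer of a $2$-plane, and then test $\K_p(R)$ on harmonic polynomials that only depend on that plane or on its orthogonal complement. The first of these is a highest weight vector; the use of such vectors to recover a classical symbol is familiar from quantum spin systems~\cite{Lieb}.

Fix a $2$-plane $\sigma\subset\R^n$. We begin with the extremal example.

\begin{proposition}\label{prop:extremal}
For $p\geq2$, the algebraic curvature operator
\[
R_p=\id-\frac{p+n-2}{p}\,P_\sigma-\frac{p+n-2}{p+n-4}\,P_{\sigma^\perp}
\]
satisfies $\K_q(R_p)\succeq0$ for all $q\leq p$, and $\sec_{R_p}(\sigma)=-\frac{n-2}{p}=-\delta_{n,p}\scal_{R_p}$.
\end{proposition}

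\begin{proof}
The Bianchi identity holds because $R_p$ is diagonal in a basis $e_i\wedge e_j$. Let $1\leq q\leq p$. By \eqref{eq:KId} and \eqref{eq:PV}, every eigenvalue of $\K_q(R_p)$ has the form
\[
q(q+n-2)-\frac{p+n-2}{p}\,m^2-\frac{p+n-2}{p+n-4}\,\ell(\ell+n-4),
\]
with $m,\ell\geq0$ and $m+\ell\leq q$. Since $m,\ell\leq q\leq p$, we have
\[
\frac{p+n-2}{p}\,m\leq q+n-2,\qquad\frac{p+n-2}{p+n-4}\,(\ell+n-4)\leq q+n-2.
\]
So the eigenvalue is at least $(q-m-\ell)(q+n-2)\geq0$. Finally,
\[
\tfrac12\scal_{R_p}=-\frac{n-2}{p}+2(n-2)-\frac{(n-2)(n-3)}{p+n-4}=\frac{n-2}{p}\cdot\frac{(p-1)(2p+n-4)}{p+n-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume that $\K_p(R)\succeq0$. Given a unit vector $e$, let $\varphi\in\Sym^p_0\R^n$ be a nonzero zonal harmonic with pole $e$, so that $\varphi(x)=h(\langle x,e\rangle)$ on $S^{n-1}$ with $h$ nonconstant. Then $x\wedge\nabla\varphi=h'(\langle x,e\rangle)\,x\wedge e$. Averaging \eqref{eq:Q} over the stabilizer of $e$ gives
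\[
0\leq Q_R(\varphi)=\frac{\Ric_R(e,e)}{n-1}\int_{S^{n-1}}h'(\langle x,e\rangle)^2\big(1-\langle x,e\rangle^2\big).
\]
Thus $\Ric_R\succeq0$.

To prove \eqref{eq:sharp} at $\sigma$, replace $R$ with its average under $\O(\sigma)\times\O(\sigma^\perp)$. This preserves the condition $\K_p(R)\succeq0$ and the numbers $\sec_R(\sigma)$ and $\scal_R$. The summands in
\[
\wedge^2\R^n=\wedge^2\sigma\oplus(\sigma\otimes\sigma^\perp)\oplus\wedge^2\sigma^\perp
\]
are irreducible and pairwise nonisomorphic, the last one being absent if $n=3$. So $R$ acts on them by scalars $\alpha$, $\beta$, and $\gamma$, that is,
\[
R=\beta\id+(\alpha-\beta)P_\sigma+(\gamma-\beta)P_{\sigma^\perp},\qquad\alpha=\sec_R(\sigma).
\]
By \eqref{eq:KId} and \eqref{eq:PV}, the harmonic polynomials of degree $p$ on $\sigma$ are eigenvectors of $\K_p(R)$ with eigenvalue $p\big(p\alpha+(n-2)\beta\big)$. If $n\geq4$, there are also nonzero harmonic polynomials of degree $p$ on $\sigma^\perp$, and their eigenvalue is $p\big((p+n-4)\gamma+2\beta\big)$. Therefore
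\begin{equation}\label{eq:two}
(n-2)\beta\geq-p\alpha,\qquad\binom{n-2}{2}\gamma\geq-\frac{(n-2)(n-3)}{p+n-4}\,\beta,
\end{equation}
where the second inequality is trivial if $n=3$. Using the second inequality and then the first, we obtain
\begin{align*}
\tfrac12\scal_R&=\alpha+2(n-2)\beta+\binom{n-2}{2}\gamma\\
&\geq\alpha+\frac{2p+n-5}{p+n-4}\,(n-2)\beta\\
&\geq-\frac{(p-1)(2p+n-4)}{p+n-4}\,\alpha.
\end{align*}
This is \eqref{eq:sharp}. Optimality follows from Proposition~\ref{prop:extremal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $k=\min\sec_R$. Applying \eqref{eq:easy} to $R-k\id$ and using \eqref{eq:KId}, we get $\kappa_p(R)\geq k$. On the other hand, $\K_p(R-\kappa_p(R)\id)\succeq0$, so the second inequality is Theorem~\ref{thm:sharp} for $R-\kappa_p(R)\id$. Its right-hand side is at most $\delta_{n,p}(\scal_R-n(n-1)k)$, which tends to $0$ as $p\to\infty$.
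\end{proof}

\begin{remark}\label{rem:inner}
Let $\varepsilon_{n,p}=\delta_{n,p}/(1+n(n-1)\delta_{n,p})$. Applying \eqref{eq:easy} and Theorem~\ref{thm:sharp} to $R-\varepsilon_{n,p}\scal_R\id$ gives
\[
\sec_R\geq\varepsilon_{n,p}\scal_R\quad\Longrightarrow\quad\K_p\big(R-\varepsilon_{n,p}\scal_R\id\big)\succeq0\quad\Longrightarrow\quad\sec_R\geq0.
\]
The middle condition is a linear matrix inequality in $R$. It therefore defines a spectrahedron inside $\{\sec_R\geq0\}$, which contains any given $R$ with $\sec_R>0$ once $p$ exceeds an explicit bound. The inner approximations in \cite[Thm.~B]{BKM} are projections of spectrahedra.
\end{remark}

\section{Representations that detect sectional curvature}\label{sec:reps}

In this section, we prove Theorem~\ref{thm:families}. It remains to show that \eqref{eq:easy} is specific to symmetric tensors. The reason is that $\sec_R$ does not see $\wedge^4\R^n$, while the curvature terms of all other representations do.

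\begin{proposition}\label{prop:only}
Let $\rho$ be an irreducible orthogonal representation of $\SO(n)$ that is not isomorphic to $\Sym^p_0\R^n$ for any $p\geq0$. Then there is an algebraic curvature operator $R$ with $\sec_R\geq0$ such that $\K(R,\rho)$ has a negative eigenvalue.
\end{proposition}

\begin{proof}
The real representation $\Sym^p_0\R^n$ has irreducible complexification, with highest weight $(p,0,\dots,0)$. So $n\geq4$, and the complexification of $\rho$ has an irreducible component whose highest weight $(\lambda_1,\lambda_2,\dots)$ consists of integers with $\lambda_1\geq|\lambda_2|>0$. Under the subgroup $\SO(4)$ acting on the first four coordinates, a highest weight vector generates an irreducible representation $W$ with highest weight $(\lambda_1,\lambda_2)$.

With respect to $\so(4)=\wedge^2_+\oplus\wedge^2_-$, the space $W$ is the tensor product of the $\mathfrak{su}(2)$-representations of spins $j_\pm=(\lambda_1\pm\lambda_2)/2$. The Casimir operator of $\wedge^2_\pm$ acts on $W$ as $2j_\pm(j_\pm+1)$. Let $*$ be the Hodge star of $\R^4$, extended by zero to $\wedge^2\R^n$. It follows that $\K(*,\rho)$ acts on $W$ as the scalar
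\[
\tau=2j_+(j_++1)-2j_-(j_-+1)=2\lambda_2(\lambda_1+1)\neq0.
\]
The eigenvalues of $\dd\rho(E_{12})$ on $W$ are $\ii(m_++m_-)$, with $m_\pm\in\{-j_\pm,-j_\pm+1,\dots,j_\pm\}$. Since $j_+-j_-$ is an integer, there is a unit vector $v\in W$ with $\dd\rho(E_{12})v=0$.

For $t\in\R$, let $\xi=E_{12}+tE_{34}$ and
\[
R=\xi\otimes\xi-\tfrac t3\,*.
\]
Then $R_{1234}+R_{1342}+R_{1423}=t-3\cdot\frac t3=0$, so $R$ satisfies the Bianchi identity. Moreover, $\sec_R(x\wedge y)=\langle\xi,x\wedge y\rangle^2\geq0$. However,
\[
\langle\K(R,\rho)v,v\rangle=t^2\,\|\dd\rho(E_{34})v\|^2-\tfrac13\,t\tau,
\]
which is negative if $|t|$ is small and $t\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Assume (ii). If $\sec_R\geq0$, then $\K_p(R)\succeq0$ for all $p\in S$ by \eqref{eq:easy}. Conversely, if $\K_p(R)\succeq0$ for all $p\in S$, then $\sec_R\geq0$ follows by letting $p\to\infty$ along $S$ in \eqref{eq:sharp}.

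Assume (i). By Proposition~\ref{prop:only}, we have $\mathcal F=\{\Sym^p_0\R^n:p\in S\}$ for some set $S$. If $S$ were finite, with upper bound $p\geq2$, the operator $R_p$ in Proposition~\ref{prop:extremal} would contradict (i).
\end{proof}

\section{Inclusions between different degrees}\label{sec:inclusions}

We now prove the inclusions in Theorems~\ref{thm:nesting} and~\ref{thm:divisibility}. Recall that $R\in\Cone_p(n)$ if and only if $\kappa_p(R)\geq0$. In the first two subsections, test functions of higher degree are obtained as nonlinear functions of a given spherical harmonic.

\subsection{Doubling the degree}
The identity \eqref{eq:square} below is a standard consequence of the chain rule for diffusion operators, used for instance in \cite{Ledoux}. Our point is that it requires no sign condition on the operator.

\begin{proof}[Proof of Theorem~\ref{thm:nesting}\,{\rm (iii)}]
Suppose that $\kappa:=\min_{1\leq j\leq p}\kappa_j(R)<0$. Let $m\leq p$ be the largest index with $\kappa_m(R)=\kappa$, and set $R'=R-\kappa\id$. Then $\K_j(R')\succeq0$ for all $j\leq m$. Moreover, $\K_j(R')\succ0$ if $m<j\leq p$, and also if $j$ is even and $p<j\leq2p$. In particular, $\K_j(R')\succeq0$ for all even $j\leq2m$, and $\K_{2m}(R')\succ0$.

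Choose $0\neq\varphi\in\Sym^m_0\R^n$ with $L_{R'}\varphi=0$. By \eqref{eq:Q},
\begin{equation}\label{eq:square}
Q_{R'}(\varphi^2)=4\int_{S^{n-1}}\varphi^2\,\big\langle R'(x\wedge\nabla\varphi),x\wedge\nabla\varphi\big\rangle=\tfrac43\,Q_{R'}(\varphi,\varphi^3)=0.
\end{equation}
On $S^{n-1}$, we have $\varphi^2=\psi_0+\psi_2+\dots+\psi_{2m}$ with $\psi_j\in\Sym^j_0\R^n$, and $\psi_{2m}\neq0$ by \eqref{eq:top}. Hence $Q_{R'}(\varphi^2)=\sum_jQ_{R'}(\psi_j)>0$, contradicting \eqref{eq:square}.
\end{proof}

\subsection{Even degrees}
The square of $\varphi$ only reaches twice its degree. For quadratic $\varphi$, we reach any even degree by projecting the functions $e^{\ii t\varphi}$ and averaging over $t$ in a scale-invariant way.

\begin{proposition}\label{prop:even}
If $q\geq4$ is even, then $\Cone_q(n)\subset\Cone_2(n)$.
\end{proposition}

\begin{proof}
Fix $\varphi(x)=\langle Ax,x\rangle$, where $A\neq0$ is symmetric and traceless. We must show that $Q_R(\varphi)\geq0$ whenever $\K_q(R)\succeq0$.

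Let $\Pi$ be the orthogonal projection of $L^2(S^{n-1})$ onto $\Sym^q_0\R^n$. It commutes with $\so(n)$, and its integral kernel is $Z(s)$, where $s=\langle x,y\rangle$ and $Z$ is a polynomial. If $\nu$ denotes the distribution of $s$ for $(x,y)\in S^{n-1}\times S^{n-1}$, then
\begin{equation}\label{eq:orth}
\int Z(s)\,s^j\,\dd\nu(s)=0,\qquad0\leq j<q.
\end{equation}
For $R\in\Sym^2(\wedge^2\R^n)$, define
\[
b_R(x,y)=\sum_{a,b}R_{ab}\,(X_a\varphi)(x)\,(X_b\varphi)(y),\qquad d(x,y)=\varphi(x)-\varphi(y),
\]
and, with double integrals taken over $S^{n-1}\times S^{n-1}$,
\[
I(R)=-\iint Z(s)\,b_R(x,y)\,\log d(x,y)^2.
\]
We shall see that this integral converges, compute it, and then determine its sign.

\smallskip
\emph{Step 1. There is a constant $c$, independent of $R$, such that $I(R)=c\,Q_R(\varphi)$.}
For $x\neq\pm y$, write
\[
x=\alpha u+\beta v,\qquad y=\alpha u-\beta v,\qquad\alpha=\sqrt{\tfrac{1+s}{2}},\quad\beta=\sqrt{\tfrac{1-s}{2}},
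\]
where $u,v$ are orthonormal. By $\O(n)$-invariance, the pair $(u,v)$ is uniformly distributed among orthonormal pairs and independent of $s$. We have $d=4\alpha\beta\langle Au,v\rangle$, hence
\begin{equation}\label{eq:logsplit}
\log d^2=\log(1-s^2)+\log\big(4\langle Au,v\rangle^2\big).
\end{equation}
Both summands are integrable. This is clear for the first. For the second, fix $u$ and note that $\langle Au,v\rangle$ is the product of a coordinate function on the unit sphere of $u^\perp$ with the norm of $Au-\langle Au,u\rangle u$. In an eigenbasis of $A$, with eigenvalues $\mu_i$, the square of this norm is $\sum_{i<j}(\mu_i-\mu_j)^2u_i^2u_j^2$. Its logarithm is integrable in $u$, because the $\mu_i$ are not all equal.

For fixed $(u,v)$, the function $b_R(\alpha u+\beta v,\alpha u-\beta v)$ is a homogeneous polynomial of degree $4$ in $(\alpha,\beta)$. It is even in $\beta$, since $b_R(x,y)=b_R(y,x)$. So it is a polynomial of degree at most $2$ in $s$. Integrating first in $s$ and using \eqref{eq:orth}, we see that the second summand in \eqref{eq:logsplit} does not contribute to $I(R)$. Thus
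\[
I(R)=-\sum_{a,b}R_{ab}\iint Z(s)\log(1-s^2)\,(X_a\varphi)(x)\,(X_b\varphi)(y).
\]
By the Funk--Hecke formula, the operator with integrable kernel $-Z(s)\log(1-s^2)$ acts on $\Sym^2_0\R^n$ as a scalar $c$. Since $X_a\varphi\in\Sym^2_0\R^n$, this gives $I(R)=c\,Q_R(\varphi)$.

\smallskip
\emph{Step 2. If $\K_q(R)\succeq0$, then $I(R)\geq0$. Moreover, $I(\id)>0$.}
For $t\in\R$, let $\psi_t=\Pi(e^{\ii t\varphi})$. Then $X_a\psi_t=\ii t\,\Pi(e^{\ii t\varphi}X_a\varphi)$, and hence
\[
Q_R(\operatorname{Re}\psi_t)+Q_R(\operatorname{Im}\psi_t)=t^2F_R(t),\qquad\text{where}\quad F_R(t)=\iint Z(s)\,b_R\,e^{\ii td}.
\]
So $F_R\geq0$ if $\K_q(R)\succeq0$. For every $R$, we have $F_R(0)=0$, because $\Pi(X_a\varphi)=0$. For $\eta>0$, set
\[
G_R(\eta)=\frac1{\sqrt\pi}\int_\R F_R(2\sqrt\eta\,t)\,e^{-t^2}\,\dd t=\iint Z(s)\,b_R\,\big(e^{-\eta d^2}-e^{-\eta}\big),
\]
where the term $e^{-\eta}$ could be inserted because $F_R(0)=0$. Frullani's formula reads
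\[
\int_0^\infty\big(e^{-\eta d^2}-e^{-\eta}\big)\,\frac{\dd\eta}{\eta}=-\log d^2,\qquad d\neq0,
\]
and its integrand has constant sign for fixed $d$. As $\log d^2$ is integrable, Fubini's Theorem applies and gives
\[
I(R)=\int_0^\infty G_R(\eta)\,\frac{\dd\eta}{\eta}.
\]
Thus $I(R)\geq0$ if $\K_q(R)\succeq0$. For $R=\id$, we have $t^2F_{\id}(t)=q(q+n-2)\|\psi_t\|^2$. This does not vanish identically, since the derivative of order $q/2$ of $\psi_t$ at $t=0$ is $\ii^{q/2}\,\Pi(\varphi^{q/2})$, which is nonzero by \eqref{eq:top}. Hence $G_{\id}>0$ and $I(\id)>0$.

\smallskip
Since $Q_{\id}(\varphi)>0$, the two steps show that $c>0$. Therefore $\K_q(R)\succeq0$ implies $Q_R(\varphi)=I(R)/c\geq0$.
\end{proof}

\subsection{Dimension three}
If $n=3$, then $\K_p(R)$ is the Hamiltonian of the quantum asymmetric top. Its reduction to the Lam\'e equation is due to Kramers and Ittmann~\cite{KI}, see also \cite{GV}. We derive the form of this reduction that we need.

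\begin{proof}[Proof of Theorem~\ref{thm:nesting}\,{\rm (i)}]
We prove that $\kappa_{p+1}(R)\leq\kappa_p(R)$. In a suitable orthonormal basis,
\[
R=a_1\,E_{23}\otimes E_{23}+a_2\,E_{13}\otimes E_{13}+a_3\,E_{12}\otimes E_{12},
\]
and by continuity we may assume that $a_3>\max\{a_1,a_2\}$.

The map $\psi\mapsto f(\theta)=\psi(\cos\theta,\sin\theta,\ii)$ sends complex homogeneous polynomials of degree $p$ onto the space $\mathcal T_p$ of trigonometric polynomials of degree at most $p$, and it annihilates multiples of $r^2$. Counting dimensions, it restricts to an isomorphism $\Sym^p_0\R^3\otimes\C\cong\mathcal T_p$. Under this map, $E_{12}$, $E_{13}$, and $E_{23}$ become, respectively,
\[
\partial_\theta,\qquad\ii(\sin\theta\,\partial_\theta-p\cos\theta),\qquad-\ii(\cos\theta\,\partial_\theta+p\sin\theta),
\]
as one checks for $p=1$ and extends by the Leibniz rule. Set
\[
w=a_3-a_1\cos^2\theta-a_2\sin^2\theta>0,\qquad z=a_1\sin^2\theta+a_2\cos^2\theta.
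\]
Squaring the three operators above, we find that $\K_p(R)$ becomes
\[
f\longmapsto-wf''+\big(p-\tfrac12\big)w'f'+\big(p(a_3-w)+p^2z\big)f.
\]
Substituting $f=w^{p/2}h$ and using $w''=2(a_3-w-z)$, this is conjugate to the restriction to $w^{-p/2}\mathcal T_p$ of
\[
H_ph=-\sqrt w\,\big(\sqrt w\,h'\big)'+p(p+1)\,Uh,\qquad U=z+\frac{(w')^2}{4w}.
\]
Note that $w$ and $U$ do not depend on $p$.

The operator $H_p$ is self-adjoint on the circle with the measure $w^{-1/2}\dd\theta$, and its lowest eigenvalue has a positive eigenfunction $h_0$. The finite-dimensional invariant subspace $w^{-p/2}\mathcal T_p$ is spanned by eigenfunctions of $H_p$. It contains the positive function $w^{-p/2}$, so it is not orthogonal to $h_0$. Therefore the lowest eigenvalues of $H_p$ and $\K_p(R)$ agree, that is,
\[
\kappa_p(R)=\min_{h\neq0}\frac{\int_0^{2\pi}\Big(\frac{w\,(h')^2}{p(p+1)}+Uh^2\Big)w^{-1/2}\,\dd\theta}{\int_0^{2\pi}h^2\,w^{-1/2}\,\dd\theta},
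\]
where $h$ ranges over smooth real $2\pi$-periodic functions. The right-hand side is nonincreasing in $p$.
\end{proof}

\section{Counterexamples from invariant theory}\label{sec:examples}

In this section, we complete the proofs of Theorems~\ref{thm:nesting} and~\ref{thm:divisibility}. All examples are built in the same way: adding a large multiple of a Casimir operator confines the problem to invariant polynomials, which only exist in certain degrees.

Let $B,D\in\Sym^2(\wedge^2\R^n)$ be such that $D=\sum_iY_i\otimes Y_i$, with $Y_i\in\so(n)$, and $L_B$ commutes with $L_D$. Then $\K_q(D)\succeq0$, and its kernel consists of the elements of $\Sym^q_0\R^n$ annihilated by every $Y_i$. Define
\[
\beta_q=\frac{\text{largest eigenvalue of $L_B$ on }\ker\K_q(D)}{q(q+n-2)},
\]
with $\beta_q=-\infty$ if this kernel is trivial.

\begin{lemma}\label{lemma:penalty}
Let $S$ be a finite set of positive integers such that $\beta_q<\beta_p$ for all $q\in S$. Then there is an algebraic curvature operator $R\notin\Cone_p(n)$ with $\K_q(R)\succ0$ for all $q\in S$.
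\end{lemma}

\begin{proof}
Choose $c$ with $\max_{q\in S}\beta_q<c<\beta_p$, and let $R=c\id-B+TD$. The operator $\K_q(R)$ preserves $\ker\K_q(D)$ and its orthogonal complement. On the kernel, it is positive-definite if $q\in S$, and it has a negative eigenvalue if $q=p$. On the complement, it is positive-definite for all $q\in S$ provided that $T$ is large. Finally, discard the component of $R$ in $\wedge^4\R^n$.
\end{proof}

\subsection{Circle actions and products of spheres}

\begin{proof}[Proof of Theorem~\ref{thm:nesting}\,{\rm (ii)}]
Let $\xi=E_{12}-(p-1)E_{34}$, and take $D=\xi\otimes\xi$ and $B=E_{34}\otimes E_{34}$. The complexification of $\Sym^q_0\R^n$ is spanned by common eigenvectors of $E_{12}$ and $E_{34}$, with eigenvalues $\ii m_1$ and $\ii m_2$, where $m_1,m_2$ are integers and $|m_1|+|m_2|\leq q$. On such a vector, $L_B$ acts as $m_2^2$. It lies in $\ker\K_q(D)$ if and only if $m_1=(p-1)m_2$, which forces $p\,|m_2|\leq q$. Hence
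\[
\beta_q\leq0\quad\text{if }q<p,\qquad\beta_q\leq\frac1{q(q+n-2)}\quad\text{if }p<q<2p.
\]
On the other hand, the harmonic polynomial $(x_1+\ii x_2)^{p-1}(x_3+\ii x_4)$ shows that $\beta_p\geq\frac1{p(p+n-2)}$. Now apply Lemma~\ref{lemma:penalty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisibility}\,{\rm (i)}]
The inclusion for even $q$ is trivial if $q=2$, and is Proposition~\ref{prop:even} otherwise. Let $q$ be odd and $n\geq4$. Take $B=\id$ and $D=P_\sigma+P_{\sigma^\perp}$, the curvature operator of $S^2\times S^{n-2}$. The polynomials invariant under $\SO(2)\times\SO(n-2)$ are generated by $|x_\sigma|^2$ and $|x_{\sigma^\perp}|^2$, so $\beta_q=-\infty$. Since $(n-2)|x_\sigma|^2-2|x_{\sigma^\perp}|^2$ is harmonic and invariant, $\beta_2=1$. Lemma~\ref{lemma:penalty} applies.
\end{proof}

\subsection{Products of matrices}
In the next example, $L_B$ counts, to leading order, the pairs of neighboring factors in a product of matrices. The proportion of such pairs is largest only when the degree is a multiple of $p$.

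\begin{proof}[Proof of Theorem~\ref{thm:divisibility}\,{\rm (ii)}]
Note that $p\geq2$. For $N\geq3$, let $n=2N+(p-2)N^2$. Write points of $\R^n$ as $(y_1,\dots,y_p)$, where $y_1\in\R^N$ is a row vector, $y_p\in\R^N$ is a column vector, and the other $y_k$ are $N\times N$ matrices. For $1\leq k\leq p-1$, consider the actions of $g\in\SO(N)$ given by
\[
y_k\mapsto y_kg^{-1}\qquad\text{and}\qquad y_{k+1}\mapsto g\,y_{k+1},
\]
each leaving the remaining variables unchanged. These $2(p-1)$ actions commute. Let $B_k$ and $B'_k$ be the operators associated to them as in Subsection~\ref{subsec:casimir}, and let $D_k$ be the operator associated to the diagonal action $(y_k,y_{k+1})\mapsto(y_kg^{-1},gy_{k+1})$. All the corresponding Casimir operators commute with each other and preserve the degree in each $y_k$. Set $B=\sum_kB_k$ and $D=\sum_kD_k$.

The polynomial $\varphi=y_1y_2\cdots y_p$ is invariant under the diagonal actions. It is linear in each $y_k$, so it is harmonic and $L_{B_k}\varphi=(N-1)\varphi$. Thus
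\begin{equation}\label{eq:betap}
\beta_p\geq\frac{(p-1)(N-1)}{p(p+n-2)}.
\end{equation}

Consider now the polynomials that are invariant under all the diagonal actions and homogeneous of degree $d_k$ in $y_k$, where $d_1+\dots+d_p=q$. On such polynomials, the generators of the two commuting actions with index $k$ differ by a sign, hence $L_{B_k}=L_{B'_k}$. By \eqref{eq:casbound}, applied to both actions, the eigenvalues of this operator are at most $(q+N-2)\min\{d_k,d_{k+1}\}$. Let $d_j$ be the largest of the $d_k$. Bounding the minimum by $d_k$ for $k<j$, and by $d_{k+1}$ for $k\geq j$, we get
\[
\sum_{k=1}^{p-1}\min\{d_k,d_{k+1}\}\leq q-d_j\leq q-\lceil q/p\rceil.
\]
Every invariant polynomial of degree $q$ is a sum of polynomials of this kind, so
\begin{equation}\label{eq:betaq}
\beta_q\leq\frac{(q+N-2)\big(q-\lceil q/p\rceil\big)}{q(q+n-2)}.
\end{equation}
After multiplication by $n/N$, the right-hand sides of \eqref{eq:betap} and \eqref{eq:betaq} converge, as $N\to\infty$, to $1-\frac1p$ and $1-\frac{\lceil q/p\rceil}{q}$, respectively. Since $p$ does not divide $q$, the second limit is the smaller one. Hence $\beta_q<\beta_p$ for all large $N$, and Lemma~\ref{lemma:penalty} applies.
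\end{proof}

\subsection{Failure for multiples}

\begin{proof}[Proof of Theorem~\ref{thm:divisibility}\,{\rm (iii)}]
Write $n=2N+2$, where $N>p$, and denote points of $\R^n=\C^N\oplus\C$ by $(z,w)$. Let $a,b\geq0$ be the integers with
\[
a+b=\tfrac{p-1}{2},\qquad\epsilon:=a-b\in\{0,1\}.
\]
The group $\mathsf G=\SO(N)\times\U(1)$ acts orthogonally by
\[
(g,e^{\ii\theta})\cdot(z,w)=\big(e^{\ii\theta}gz,\;e^{-2\ii\epsilon\theta}w\big).
\]
Let $D=\sum_iY_i\otimes Y_i$, where the $Y_i$ span the image of the Lie algebra of $\mathsf G$, and let $B=P_V$ with $V=\C^N$. Since $\mathsf G$ preserves $V$, the operators $L_B$ and $L_D$ commute. By \eqref{eq:PV}, the eigenvalues of $L_B$ are $\ell(\ell+2N-2)$, where $\ell$ is the harmonic degree in $z$.

We use the First Fundamental Theorem of invariant theory for two vectors in $\R^N$, $N\geq3$, see \cite{GW}. It states that the complex-valued $\SO(N)$-invariant polynomials on $\C^N=\R^N\oplus\R^N$ are generated by the three inner products, or equivalently by $|z|^2$, $f=\sum_iz_i^2$, and $\bar f$.

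Let $h$ be the top harmonic component of $f^a\bar f^{\,b}$ on $\C^N$, which is nonzero by \eqref{eq:top}. It has degree $p-1$, is $\SO(N)$-invariant, and satisfies $h(e^{\ii\theta}z)=e^{2\ii\epsilon\theta}h(z)$. So $h(z)\,w$ is a $\mathsf G$-invariant harmonic polynomial of degree $p$ with $\ell=p-1$, and
\[
\beta_p\geq\frac{(p-1)(p+2N-3)}{p(p+2N)}=\frac{p-1}{p}\Big(1-\frac3{p+2N}\Big).
\]

Consider next a $\mathsf G$-invariant eigenvector of $L_B$ of degree $2p$. Since invariants have even degree in $z$, its harmonic degree $\ell$ is even. If $\ell=2p$, then it is a harmonic polynomial in $z$ alone, and by invariance it is a polynomial in $|z|^2$ and $|f|^2$. But $|f|^2$ has degree $4$, which does not divide $2p$. The eigenvector would thus be both harmonic and divisible by $|z|^2$, which is impossible. Hence $\ell\leq2p-2$, and
\[
\beta_{2p}\leq\frac{(2p-2)(2p+2N-4)}{2p(2p+2N)}=\frac{p-1}{p}\Big(1-\frac2{p+N}\Big).
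\]
Since $N>p$, we have $\frac2{p+N}>\frac3{p+2N}$. So $\beta_{2p}<\beta_p$, and Lemma~\ref{lemma:penalty} concludes the proof.
\end{proof}

\begin{remark}
For $p=3$ and $n=10$, Theorem~\ref{thm:nesting}\,(iii) gives $\Cone_4(10)\cap\Cone_6(10)\subset\Cone_3(10)$. Neither cone on the left can be omitted, by Theorem~\ref{thm:nesting}\,(ii) and Theorem~\ref{thm:divisibility}\,(iii).
\end{remark}

\end{document}
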